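\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\NS}{NS}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Optimal Boucksom-Zariski denominators]{Optimal denominators in the Boucksom-Zariski decomposition and effective birationality for symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pseudoeffective Weil divisor on a compact K\"ahler variety with symplectic singularities has a rational Boucksom-Zariski decomposition, whose denominators divide determinants of Cartan matrices. On a projective irreducible symplectic manifold each denominator is at most the Picard number. This is optimal in every dimension, and we also find the optimal bound for the common denominator. On a projective primitive symplectic variety of dimension $2n$, with arbitrary singularities, each denominator is at most $2n+18$. We deduce an explicit birationality bound for big line bundles which depends only on the dimension. Together with recent results of Han and of Fu, Wang and Zheng, our bounds give a threshold linear in $n$ in the smooth case. An example shows that the threshold must grow at least like $\sqrt n$.
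\end{abstract}

\maketitle

\section{Introduction}

The Zariski decomposition reduces the study of a linear series on a surface to that of a nef divisor, at the price of introducing denominators. Boucksom \cite{Bo} showed that the same decomposition exists on irreducible symplectic manifolds, with the Beauville-Bogomolov-Fujiki form in place of the intersection form. Kapustka, Mongardi, Pacienza and Pokora \cite{KMPP} extended the form $q$ to Weil divisors on any compact K\"ahler variety with symplectic singularities, and constructed the decomposition of effective divisors there. Lehn, Mongardi and Pacienza \cite[Theorem 3.2]{LMP2} treated pseudoeffective divisors when the variety is projective, primitive, $\Q$-factorial and terminal.

Our first result needs none of these hypotheses, and it describes the denominators. A divisor $P$ is \emph{$q$-nef} if $q(P,E)\ge0$ for all prime divisors $E$. A finite set of prime divisors is an \emph{exceptional family} if its Gram matrix is negative definite. In its \emph{diagram}, two divisors are joined when they are not orthogonal. The \emph{crepant divisors} over $X$ are the exceptional divisors of the minimal resolution of the codimension two singularities; there are none if $X$ is terminal. See Sections \ref{ss:form} and \ref{s:dec} for details.

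\begin{thm}\label{thm:A}
Let $X$ be a compact K\"ahler variety with symplectic singularities. Every pseudoeffective Weil $\Q$-divisor $D$ on $X$ is in a unique way a sum $D=P+N$ of Weil $\Q$-divisors such that:
\begin{enumerate}
\item[1)] $P$ is $q$-nef;
\item[2)] $N\ge 0$, and its components form an exceptional family;
\item[3)] $q(P,N)=0$.
\end{enumerate}
This decomposition has the following further properties.
\begin{enumerate}
\item[4)] $H^0(X,\cO_X(\lfloor mP\rfloor))=H^0(X,\cO_X(mD))$ for all $m>0$ with $mD$ integral.
\item[5)] The components of $N$ and the crepant divisors over $X$ form a disjoint union of Dynkin diagrams. If $D$ is integral, the coefficients of $N$ along a connected diagram with $k$ vertices become integers after multiplication by the determinant of its Cartan matrix, which is at most $k+1$.
\end{enumerate}
\end{thm}

Uniform bounds for Zariski denominators were first studied on surfaces by Bauer, Pokora and Schmitz \cite{BPS}. On a projective irreducible symplectic manifold, the bound of \cite[Theorem 1.2]{KMPP} is
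\begin{equation}\label{eq:old}
\bigl((4\Card(A_X))^{\rho(X)-1}\bigr)!\,,
\end{equation}
where $A_X$ is the discriminant group of $H^2(X,\Z)$. The same bound is given in \cite[Proposition 3.3]{LMP2} for $\Q$-factorial terminal varieties. To state the optimal one, put
$$
g(k):=\max\Bigl\{\lcm(r_1,\dots,r_s)\ :\ r_i\ge1,\ \sum_i (r_i-1)\le k\Bigr\}.
$$
The maximum is reached with the $r_i$ powers of distinct primes. One finds $g(19)=g(20)=840$ and $g(35)=30030$, and comparison with Landau's function gives $\log g(k)\sim\sqrt{k\log k}$. For a projective primitive symplectic variety $X$ of dimension $2n$, with $\Q$-factorial terminalization $\hat X$, set
$$
k(X):=\min\{\rho(\hat X)-1,\ 2n+17\}.
$$

\begin{thm}\label{thm:B}
Let $X$ be a projective primitive symplectic variety of dimension $2n$, and let $D=P+N$ be the decomposition of a pseudoeffective integral Weil divisor.
\begin{enumerate}
\item[a)] Each coefficient of $P$ and $N$ has denominator at most $k(X)+1$. In particular it is at most $2n+18$, and at most $\rho(X)$ if $X$ is smooth.
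\item[b)] The coefficients have a common denominator which is at most $g(k(X))$.
\end{enumerate}
Both $k(X)+1$ and $g(k(X))$ are attained by big line bundles on projective manifolds of $K3^{[n]}$-type, for every $n\ge1$ and every possible Picard number.
\end{thm}

For $K3^{[n]}$-type with $n\geq 2$ and $\rho=21$, the number $((8n-8)^{20})!$ in \eqref{eq:old} thus becomes $840$.

The bound \eqref{eq:old} comes from estimating a Gram determinant. We first divide the row of each prime divisor $E$ by $q(E)/2$. The linear system for the coefficients remains integral, and its matrix becomes a Cartan matrix. For $K3$ surfaces this is the classical ADE classification. In the projective case the required integrality is due to Druel \cite{Dr} and Markman \cite{Ma2} for manifolds, and to Lehn, Mongardi and Pacienza \cite{LMP1} for terminal primitive varieties. The associated Weyl groups are those of Markman and Namikawa, see \cite[Section 3]{LMP1}. We prove the integrality in general using a theorem of Brunella on foliations. The number $2n+17$ comes from an induction on the dimension: we contract one prime divisor and pass to its image, which is again symplectic.

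For a big line bundle $L$, it is stated in \cite[Corollary 1.3]{KMPP} and \cite[Theorem 1.1]{LMP2} that $|mL|$ is birational once $m$ is at least $(n+1)(2n+3)$ times \eqref{eq:old}. Birkar \cite[Corollary 1.4]{Bi} proved, far more generally, that some bound depending only on the dimension exists, but his bound is not explicit. We obtain the following.

\begin{thm}\label{thm:C}
Let $L$ be a big line bundle on a projective primitive symplectic variety $X$ of dimension $2n$. Then $|mL|$ defines a birational map onto its image:
\begin{enumerate}
\item[a)] for all $m\ge (n+2)(2n+1)\,g(k(X))$, hence for all $m\ge(n+2)(2n+1)\,g(2n+17)$;
\item[b)] for all $m\ge(6n+57)\,g(k(X))$, if $X$ is smooth;
\item[c)] for all $m\ge 12(4n+56)$, if $X$ is smooth and $H^0(X,L)\ne0$.
\end{enumerate}
\end{thm}

The linear factors in b) and c) come from the recent preprint \cite{Han} of Han, which concerns nef and big divisors. Our contribution is the passage from nef and big to big. In another recent preprint, Fu, Wang and Zheng \cite[Theorem 1.1]{FWZ} prove that $b_2\le23$ for irreducible symplectic manifolds of dimension at least $20$. For such manifolds this is stronger than our bound $2n+17$, and it turns the constants above into absolute ones.

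\begin{cor}\label{cor:D}
Let $X$ be a projective irreducible symplectic manifold of dimension $2n$. The denominators in Theorem \ref{thm:B} are at most $36$, and $|mL|$ is birational for every big line bundle $L$ and all $m\ge30030(6n+57)$. If $n\ge10$, the optimal bounds for a single denominator and for the common denominator are $21$ and $840$, and $m\ge840(6n+57)$ suffices.
\end{cor}

Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} a) use neither of these two preprints. The birationality threshold cannot be independent of $n$: Proposition \ref{prop:lower} gives a big line bundle with $|mL|=\emptyset$ for all odd $m<\sqrt{n-2}$. We have not determined its exact order of growth, which for manifolds lies between $\sqrt n$ and $n$.

\section{Preliminaries}

\subsection{Symplectic varieties}
A normal K\"ahler variety $X$ has \emph{symplectic singularities} if its regular locus carries a symplectic form $\sigma$ which extends holomorphically to a resolution. We fix $\sigma$, and denote its extensions by the same letter. Such an $X$ has canonical singularities and $K_X\sim0$. It is \emph{primitive symplectic} if it is compact, $H^1(X,\cO_X)=0$ and $\sigma$ spans the space of reflexive $2$-forms. We use the following known results.

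\begin{thm}\label{thm:known}
Let $X$ be a compact K\"ahler variety with symplectic singularities.
\begin{enumerate}
\item Outside a closed analytic subset $\Sigma_0$ of codimension at least $4$, the variety $X$ is locally the product of a smooth germ and a smooth or Du Val surface germ \cite{Na}.
\item Let $\pi:Y\to X$ be a resolution and $F\subset Y$ a prime divisor. On a dense open subset of $F$, the form $\sigma|_F$ is pulled back from an open subset of $\pi(F)$ \textup{(}\cite[Lemma 2.9]{Kal}, cf. \cite[Remark 2.9]{KMPP}\textup{)}.
\item If $X$ is projective, the normalization of each irreducible component of its singular locus has symplectic singularities \cite[Theorem 2.3]{Kal}.
\item If $X$ is projective, it has a finite quasi-\'etale cover which is a product of an abelian variety and of primitive symplectic varieties \cite[Theorem 1.5]{HP}.
\end{enumerate}
\end{thm}

In (4) there are no Calabi-Yau factors of dimension at least $3$, since these have no reflexive forms of degree $1$ or $2$.

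Let $X$ be primitive symplectic of dimension $2n$. Its Beauville-Bogomolov-Fujiki form $q$ satisfies the Fujiki relation $\alpha^{2n}=c\,q(\alpha)^n$ with $c>0$, see \cite[Section 5]{BL}. Polarizing gives
\begin{align}
\alpha^{2n-1}\beta&=c\,q(\alpha)^{n-1}q(\alpha,\beta),\label{eq:F1}\\
(2n-1)\,\alpha^{2n-2}\beta^2&=c\,q(\alpha)^{n-1}q(\beta)\qquad\text{if }q(\alpha,\beta)=0.\label{eq:F2}
\end{align}
If $X$ is projective, $q$ has signature $(1,\rho(X)-1)$ on $N^1(X)$. An ample class has positive square, and pairs positively with every nonzero effective $\Q$-Cartier divisor.

\subsection{The quadratic form on Weil divisors}\label{ss:form}
Let $X$ be a compact K\"ahler variety of dimension $2n$ with symplectic singularities. We call a projective resolution $\pi:Y\to X$ \emph{adapted} if it is the minimal resolution of the transversal Du Val singularities over an open set $U\subset X\setminus\Sigma_0$ whose complement is analytic of codimension at least $3$. To construct one, blow up the reduced singular locus repeatedly until the result is smooth over $X\setminus\Sigma_0$, and then resolve without changing the smooth locus.

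Fix an adapted resolution. The manifold $Y$ is K\"ahler, and we put
$$
q(\alpha,\beta):=\int_Y\alpha\,\beta\,(\sigma\bar\sigma)^{n-1},\qquad \alpha,\beta\in H^{1,1}(Y,\R).
$$
A $\pi$-exceptional prime divisor is \emph{crepant} if it meets $\pi^{-1}(U)$, and \emph{null} otherwise. A Weil divisor $D$ on $X$ is $\Q$-Cartier on $U$. We let $\pi^\dagger D$ be the closure of the pull-back of $D|_U$, extend $\pi^\dagger$ linearly, and set $q(D,D'):=q(\pi^\dagger D,\pi^\dagger D')$. Up to a positive factor this is the form of \cite[Definition 2.10]{KMPP}. By \cite[Proposition 2.11]{KMPP} it is independent of $\pi$, respects linear equivalence, and extends the Beauville-Bogomolov-Fujiki form on Cartier divisors. Items (1)--(3) below are also in \cite{KMPP}.

\begin{lemma}\label{lem:form}
\begin{enumerate}
\item Null divisors and $K_Y$ lie in the kernel of $q$.
\item $q(\pi^\dagger D,F)=0$ for all $D$ and all $\pi$-exceptional $F$.
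\item Distinct prime divisors pair nonnegatively, both on $Y$ and on $X$.
\item The crepant divisors form an exceptional family.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:known} (2), $\sigma^{n-1}$ restricts to zero on null divisors. The divisor of $\sigma^n$ is supported on them, which gives (1).

Let $F$ be crepant, and let $f$ be a general fibre of $F\to\pi(F)$. The form $\sigma$ is nondegenerate at a general point of $F$, so $\sigma^{n-1}|_F\ne0$. Theorem \ref{thm:known} (2) and Fubini's theorem give $q(\alpha,F)=c_F\,(\alpha\cdot f)$ with $c_F>0$. This proves (2).

For distinct primes $E,E'$ on $Y$, the number $q(E,E')$ is the integral of $(\sigma\bar\sigma)^{n-1}$ over the effective cycle $E\cdot E'$, so it is nonnegative. For distinct primes on $X$, item (2) gives $q(E,E')=q(\tilde E,\pi^\dagger E')\ge0$, where $\tilde E$ is the strict transform.

Finally, there is a unique rational combination $G$ of the crepant divisors which has degree $-1$ on every irreducible contracted curve over $U$, and it is effective. Indeed this holds locally, and the local solutions glue by uniqueness. Then $q(G,F)<0$ for all crepant $F$, and (4) follows from Lemma \ref{lem:PF} below.
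\end{proof}

\subsection{Cartan matrices}
Inequalities between vectors are meant entrywise. The next lemma is a standard form of the Perron-Frobenius theorem, see \cite[Chapter 4]{Kac}.

\begin{lemma}\label{lem:PF}
For a real symmetric matrix $B$ with nonnegative off-diagonal entries, the following are equivalent: \textup{(i)} $B$ is negative definite; \textup{(ii)} $Bx<0$ for some $x\ge0$; \textup{(iii)} there is no nonzero $x\ge0$ with $Bx\ge0$. In that case $-B^{-1}$ has nonnegative entries.
\end{lemma}

A \emph{generalized Cartan matrix} is an integral matrix $C$ with $C_{ii}=2$ and $C_{ij}\le0$ for $i\ne j$, such that $C_{ij}=0$ implies $C_{ji}=0$. If $C_{ij}=2B_{ij}/B_{ii}$ for a symmetric matrix $B$ with negative diagonal, then $B$ is negative definite if and only if all indecomposable blocks of $C$ are of finite type, that is, come from Dynkin diagrams \cite[Chapter 4]{Kac}.

\begin{lemma}\label{lem:cartan}
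Let $C$ be an indecomposable generalized Cartan matrix of size $k$.
\begin{enumerate}
\item If $C$ is of finite type, its diagram is a tree and $\det C\le k+1$. Its Weyl group has an element of order at most $k+1$ with no nonzero fixed vector in the span of the roots.
\item Otherwise there is a nonzero $x\in\{0,1,\dots,6\}^k$ with $Cx\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The determinant is $k+1$ for $A_k$, is $4$ for $D_k$ with $k\geq 4$, is $3$ for $E_6$, and is at most $2$ otherwise. For $A_k$ take a Coxeter element. For $D_k$ with $k$ odd take $(x_1,\dots,x_k)\mapsto(-x_2,x_1,-x_3,\dots,-x_k)$, of order $4$. For $E_6$ take a Coxeter element of a subsystem $3A_2$, of order $3$. In all other cases take $-1$.

(2) There is an affine Cartan matrix $C'$, indexed by a subset $J$ of the vertices, with $C_{ij}\le C'_{ij}$ for $i,j\in J$; see \cite{HPR}. Indeed, one finds $C'$ in the first of the following which occurs: a cycle; an edge with $C_{ij}C_{ji}\ge4$; a triple edge and an adjacent edge; two double edges; a double edge and a branch vertex; a chain with one double edge not of type $B$, $C$ or $F_4$; a simply laced tree not of type $ADE$. The primitive positive null vector of $C'$ has entries at most $6$ \cite[Tables Aff 1--3]{Kac}. Extend it by zero.
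\end{proof}

\subsection{Terminal models}
By a \emph{terminal model} we mean a projective primitive symplectic variety with $\Q$-factorial terminal singularities. A $\Q$-factorial terminalization \cite[Corollary 1.4.3]{BCHM} of a projective primitive symplectic variety is a terminal model, and so is a flop of a terminal model. Integral cohomology is taken modulo torsion.

\begin{thm}\label{thm:LMP}
\begin{enumerate}
\item A birational map between terminal models is an isomorphism in codimension one and induces an isometry of the lattices $H^2(\,\cdot\,,\Z)$. The two models are locally trivial deformations of each other, so that one is smooth if the other is \textup{(}\cite[Theorem 6.16]{BL}, \cite[Theorem 4.2]{LMP1}\textup{)}.
\item If $E$ is a prime divisor with $q(E)<0$ on a terminal model $X$, the reflection in $E$ preserves $H^2(X,\Z)$ \cite[Theorem 3.10]{LMP1}.
\end{enumerate}
\end{thm}

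\begin{lemma}\label{lem:model}
Let $X$ be a terminal model.
\begin{enumerate}
\item A big and $q$-nef $\Q$-divisor $P$ has $q(P)>0$, and it becomes semiample on a terminal model birational to $X$.
\item If $h\in N^1(X)_\R$ and $q(h)>0$, the prime divisors orthogonal to $h$ form an exceptional family.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Writing $P$ as an ample divisor $A$ plus an effective one gives $q(P)\ge q(P,A)>0$. Choose an effective $G\sim_\Q P$ and run the MMP with scaling for the klt pair $(X,\varepsilon G)$. It terminates by \cite[Corollary 1.4.2]{BCHM}. Suppose that some step contracts a divisor $E$, and let $p$ be the first such step. On its source $P=p^*p_*P+tE$ with $t>0$. By \eqref{eq:F1}, $E$ is orthogonal to the pull-backs of ample classes, so $q(P,E)=t\,q(E)<0$. This contradicts $q$-nefness, which the preceding flops preserve. So $P$ becomes nef after flops, and it is then semiample by the base point free theorem.

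(2) The space $h^\perp$ is negative definite, so it suffices to prove linear independence. A relation has the form $G_1\equiv G_2$, with $G_1,G_2$ effective and without common components. Then $q(G_1)=q(G_1,G_2)\ge0$. Hence $G_1\equiv0$, and $G_1=G_2=0$.
\end{proof}

\section{Boucksom-Zariski decompositions of pseudoeffective divisors}\label{s:dec}

Let $\pi:Y\to X$ be as in Section \ref{ss:form}. A Weil $\R$-divisor $D$ on $X$ is \emph{pseudoeffective} if $D=\pi_*D'$ for an $\R$-divisor $D'$ whose class contains a closed positive current. This does not depend on $\pi$. It covers effective divisors, and $\Q$-Cartier divisors which are pseudoeffective in the usual sense. The proof below combines Boucksom's decomposition on $Y$ with the extremal argument of Bauer \cite{Ba}, which is also the one used in \cite{KMPP}.

\begin{prop}\label{prop:dec}
A pseudoeffective Weil $\R$-divisor $D$ has a unique decomposition $D=P+N$ into $\R$-divisors satisfying items \textup{1)--3)} of Theorem \ref{thm:A}. If $G\ge0$ and $D-G$ is $q$-nef, then $G\ge N$. Item \textup{4)} holds as well.
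\end{prop}

\begin{proof}
By \cite[Sections 2 and 3]{Bo}, the class of $D'$ is the sum of the class of an effective $\R$-divisor $N_0$ and a modified nef class $\zeta$. The restriction of $\zeta$ to a resolution of any prime divisor is pseudoeffective, so $\zeta$ is $q$-nef on $Y$. Put $B=\pi_*N_0$. By Lemma \ref{lem:form} (2), every prime divisor $E$ on $X$ satisfies
$$
q(D-B,E)=q(D'-N_0,\pi^\dagger E)=q(\zeta,\pi^\dagger E)\ge0.
$$
Thus the compact set of $\R$-divisors $N$ such that $0\le N\le B$ and $D-N$ is $q$-nef is not empty. Choose $N$ in it with minimal sum of coefficients, and put $P=D-N$.

Let $G\ne0$ be effective and supported on $N$. For small $\varepsilon>0$, minimality shows that $P+\varepsilon G$ is not $q$-nef. By Lemma \ref{lem:form} (3), it pairs negatively with a component of $G$. Taking for $G$ a component $N_i$ of $N$, we get $q(P,N_i)=0$. For arbitrary $G$ it then follows that $q(G,N_i)<0$ for some $i$. By Lemma \ref{lem:PF} the $N_i$ form an exceptional family. This proves existence.

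Now let $D=P+N$ be any decomposition satisfying 1)--3), so that $P$ is orthogonal to each component of $N$. Let $G\ge0$ with $D-G$ $q$-nef. Write $G-N=G_+-G_-$, with $G_\pm$ effective and without common components. Then $G_-$ is supported on $N$, and
$$
0=q(P,G_-)=q(D-G,G_-)+q(G_+,G_-)-q(G_-)\ge-q(G_-).
$$
Hence $G_-=0$, that is, $G\ge N$. This implies uniqueness. Applied to $G=\frac1mD_m$ with $D_m\in|mD|$, it gives item 4).
\end{proof}

\section{Bounding denominators}

\subsection{Integrality}
We keep the notation of Section \ref{ss:form}. Brunella's theorem \cite{Br} says that if the canonical bundle of a foliation by curves on a compact K\"ahler manifold is not pseudoeffective, then it is a foliation by rational curves.

\begin{prop}\label{prop:int}
Let $E\subset Y$ be a prime divisor with $q(E)<0$. Then $2q(D,E)/q(E)$ is an integer for every integral divisor $D$ on $Y$.
\end{prop}

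\begin{proof}
For $n=1$, adjunction gives $q(E)=-2$. Assume $n\ge2$. Let $\nu:\tilde E\to E$ be a K\"ahler resolution, and put $\eta=\nu^*\sigma^{n-1}$ and $\gamma=\eta\wedge\bar\eta$. The closed form $\gamma$ is nonnegative on pseudoeffective classes, and $\nu^*\alpha\cdot\gamma=q(\alpha,E)$. In particular $\eta\ne0$.

By adjunction, $K_{\tilde E}=\nu^*(K_Y+E)-\Gamma+G$. Here $\Gamma\ge0$ comes from the conductor of the normalization, and the components of $G$ have images of dimension at most $2n-3$ in $Y$. The form $\eta$ restricts to zero on these components, so $G\cdot\gamma=0$. With Lemma \ref{lem:form} (1) we obtain
\begin{equation}\label{eq:adj}
K_{\tilde E}\cdot\gamma\le q(E)<0.
\end{equation}

Since $\dim\tilde E=2n-1$, the form $\eta$ is a section of $T_{\tilde E}\otimes K_{\tilde E}$. It defines a foliation by curves whose canonical class is $K_{\tilde E}$ minus an effective divisor. By \eqref{eq:adj} this class is not pseudoeffective, so the closure of a general leaf is a rational curve. The components of the cycle space of $\tilde E$ are compact, so these curves are the fibres of a meromorphic map. Inequality \eqref{eq:adj} holds on every resolution. We may therefore assume that this map is holomorphic, with general fibre $\ell\cong\mathbb P^1$.

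A holomorphic form on a $\mathbb P^1$-bundle is pulled back from the base. Fubini's theorem thus gives $c>0$ with $\beta\cdot\gamma=c\,(\beta\cdot\ell)$ for all $\beta\in H^{1,1}(\tilde E,\R)$. Now \eqref{eq:adj} reads $-2\le\nu^*E\cdot\ell<0$. Hence
$$
\frac{2q(D,E)}{q(E)}=\frac{2\,(\nu^*D\cdot\ell)}{\nu^*E\cdot\ell}\in\Z.\qedhere
$$
\end{proof}

Consequently, for distinct prime divisors $E_i$ of negative square on $Y$,
$$
C=\bigl(2q(E_i,E_j)/q(E_i)\bigr)_{i,j}
$$
is a generalized Cartan matrix. The diagram of an exceptional family is therefore a disjoint union of Dynkin diagrams. The same holds on $X$ if $X$ is terminal, because all $\pi$-exceptional divisors are then null.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:dec}, only item 5) and the rationality of $N$ remain. After scaling we may assume that $D$ is integral. Let $E_1,\dots,E_k\subset Y$ be the crepant divisors together with the strict transforms of the components $N_i$ of $N$. Modulo null divisors, their span is the orthogonal sum of the span of the $\pi^\dagger N_i$ and that of the crepant divisors. By Lemma \ref{lem:form}, the $E_j$ form an exceptional family orthogonal to $\pi^\dagger P$.

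The strict transform $\tilde D$ of $D$ is integral. Modulo null divisors we have
$$
\tilde D=\pi^\dagger P+\sum_j a_jE_j,
$$
where the coefficient of the strict transform of $N_i$ is the coefficient of $N_i$ in $N$. Pairing with $2E_i/q(E_i)$ gives $C\,(a_1,\dots,a_k)^T\in\Z^k$, by Proposition \ref{prop:int}. We conclude by Cramer's rule on each block of $C$ and Lemma \ref{lem:cartan} (1).
\end{proof}

\subsection{The size of an exceptional family}

\begin{thm}\label{thm:size}
An exceptional family on a terminal model of dimension $2n$ has at most $2n+17$ elements.
\end{thm}

\begin{proof}
Let $E_1,\dots,E_k$ be such a family on $X$. We use induction on $n$. If $n=1$, then $X$ is a $K3$ surface and $k\le\rho(X)-1\le19$. Let $n\ge2$; we may assume $k\ge4$. The diagram is a forest, so we can number the divisors in such a way that $q(E_1,E_i)=0$ for $i\ge3$.

\smallskip
\emph{Step 1: contracting $E_1$.} Let $A$ be ample. By Lemma \ref{lem:PF} there are rational $x_i\ge0$ such that $H=A+\sum x_iE_i$ is orthogonal to all the $E_i$. The divisor $H$ is big and $q$-nef. By Lemma \ref{lem:model} we may assume that it is the pull-back of an ample divisor under a birational morphism $X\to\bar X$. By \eqref{eq:F1} this morphism contracts $E_1$.

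Run the MMP with scaling for $(X,\varepsilon E_1)$ over $\bar X$. It terminates by \cite[Corollary 1.4.2]{BCHM}. By the negativity lemma it contracts $E_1$, and all earlier steps are flops. Replacing $X$ by the result of these flops, we get an extremal contraction $p:X\to Z$ of $E_1$, and $H$ is still nef. The variety $Z$ is $\Q$-factorial and has symplectic singularities.

By \eqref{eq:F1} and a dimension count, $p^*$ identifies $N^1(Z)_\R$ with $V:=E_1^\perp\subset N^1(X)_\R$. Put $\Sigma=p(E_1)$. For $i\ge3$, the divisor $p^*p_*E_i-E_i$ is a multiple of $E_1$ orthogonal to $E_1$, hence zero. Therefore
\begin{equation}\label{eq:notin}
\Sigma\not\subset p(E_i)\qquad(i\ge3).
\end{equation}

\smallskip
\emph{Step 2: the variety $\Sigma$.} The cycle class $p_*(E_1^2)$ has dimension $2n-2$ and is supported on $\Sigma$. Applying \eqref{eq:F2} with $\beta=E_1$, we find that $\dim\Sigma=2n-2$ and that, for some $c'>0$,
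\begin{equation}\label{eq:Sigma}
\alpha^{2n-2}\cdot\Sigma=c'\,q(\alpha)^{n-1}\qquad(\alpha\in V).
\end{equation}
As $p$ is crepant, $\Sigma$ is a component of the singular locus of $Z$. By Theorem \ref{thm:known} (3) and (4), there is a finite surjection $\tau:\tilde\Sigma\to\Sigma$ from a product of an abelian variety and of primitive symplectic varieties.

Suppose that $\tilde\Sigma$ is abelian. By \eqref{eq:notin} the class $\tau^*E_3$ is effective, hence nef. For $\alpha$ ample on $Z$, the class $\tau^*(\alpha+tE_3)$ is then ample for all $t\ge0$. But $q(\alpha+tE_3)=0$ for some $t>0$, contradicting \eqref{eq:Sigma}.

So $\tilde\Sigma=T\times T'$, where $T$ is primitive symplectic of dimension $2m$ with $1\le m\le n-1$. Since $H^1(T,\cO_T)=0$, the class $\tau^*\alpha$ is the sum of the pull-backs of classes $\alpha_T$ on $T$ and $\alpha'$ on $T'$. By \eqref{eq:Sigma} and the Fujiki relation on $T$, there is $c''>0$ with
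$$
q_T(\alpha_T)^m\cdot(\alpha')^{\dim T'}=c''\,q(\alpha)^{n-1}\qquad(\alpha\in V).
$$
The form $q|_V$ is nondegenerate of rank $\rho(X)-1\ge k\ge4$, so it is an irreducible polynomial. Unique factorization gives
\begin{equation}\label{eq:sim}
q_T(\alpha_T)=\lambda\,q(\alpha)\qquad(\alpha\in V).
\end{equation}
Testing on an ample class of $Z$ shows that $\lambda>0$.

\smallskip
\emph{Step 3: induction.} Identify $T$ with $T\times\{t\}$ for a general $t\in T'$, and let $\hat T$ be a $\Q$-factorial terminalization. By \eqref{eq:notin}, the divisors $p_*E_3,\dots,p_*E_k$ pull back to effective $\Q$-divisors $G_3,\dots,G_k$ on $\hat T$. The class $H\in V$ pulls back to a nef class $h$. By \eqref{eq:sim}, $h$ has positive square, and the $G_i$ are linearly independent and orthogonal to $h$.

The $G_i$ thus have at least $k-2$ prime components in total. As $h$ is nef, each of these is orthogonal to $h$. By Lemma \ref{lem:model} (2) they form an exceptional family on $\hat T$. By induction, $k-2\le2m+17\le2n+15$.
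\end{proof}

\subsection{Optimality}

\begin{prop}\label{prop:sharp}
Let $1\le\rho\le20$ if $n=1$, and $1\le\rho\le21$ if $n\ge2$. Let $r_1,\dots,r_s\ge2$ be pairwise coprime, with $\sum(r_i-1)\le\rho-1$. Then there is a projective manifold of $K3^{[n]}$-type and Picard number $\rho$ with a big line bundle whose negative part has the coefficients $j/r_i$, for $1\le i\le s$ and $0<j<r_i$.
\end{prop}

\begin{proof}
Let $R$ be the negative definite root lattice $\bigoplus_i A_{r_i-1}$. Its discriminant group is cyclic. Let $\Lambda$ be the $K3^{[n]}$ lattice.

By Nikulin \cite[Corollary 1.12.3]{Ni}, an even lattice embeds primitively in an indefinite even unimodular lattice if the signatures allow it and the corank exceeds the minimal number of generators of its discriminant group. For $n=1$ this embeds $R$ in $\Lambda$. For $n\ge2$ it embeds $R\oplus\Z v$, with $v^2=2n-2$, in the unimodular lattice of signature $(4,20)$, since the corank is at least $3$; and there $v^\perp\cong\Lambda$. A unimodular lattice surjects onto the dual of any primitive sublattice. In both cases we get a primitive embedding $R\subset\Lambda$ such that $\Lambda\to R^\vee$ is onto.

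Choose $x\in\Lambda$ mapping to a generator of $R^\vee/R$. Adding a large multiple of a positive vector of $R^\perp$, we may assume that $R+\Z x$ is hyperbolic. Enlarge it to a primitive sublattice $S\subset\Lambda$ of signature $(1,\rho-1)$. Then $S\to R^\vee$ is onto. By the surjectivity of the period map and the projectivity criterion \cite{Hu}, there is a projective $X$ of $K3^{[n]}$-type with $\NS(X)=S$.

Choose $h\in S_\R$ in the positive cone with $h^\perp\cap S=R$. Every class in the positive cone can be made $q$-nef by reflections in prime divisors of negative square \cite[Theorem 6.18]{Ma1}. Applying these to $h$ and $R$, we may assume that $h$ is $q$-nef.

We claim that the prime divisors orthogonal to $h$ form a base of the root system of $R$. Such a divisor has class $te$, with $t>0$ and $e\in R$ primitive. There is $y\in S$ with $q(y,e)=1$, so Proposition \ref{prop:int} gives $2/(t\,q(e))\in\Z$. Hence $t=1$ and $q(e)=-2$. These roots are linearly independent by Lemma \ref{lem:model} (2). Conversely, every class of square $-2$ in $\NS(X)$ has a nonzero effective multiple, by Riemann-Roch if $n=1$ and by \cite[Theorem 1.11]{Ma2} if $n\ge2$. For a root of $R$, the components of this multiple are orthogonal to $h$. So each root is, up to sign, a nonnegative combination of our divisors. This proves the claim.

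These divisors form $s$ chains, of lengths $r_i-1$. Let $N$ have the coefficients $\frac{r_i-1}{r_i},\dots,\frac1{r_i}$ along the $i$-th chain. It pairs to $-1$ with the first divisor of each chain and to $0$ with the others. So there is $L_0\in S$ with $L_0-N$ orthogonal to $R$.

Classes in the positive cone are big \cite{Hu}, so $h\equiv A+G$ with $A$ ample and $G\ge0$. Every $h'\in S_\R\cap R^\perp$ close to $h$ is then big and $q$-nef. Indeed $h'-G$ is ample, so only the components of $G$ have to be tested, and each of them either lies in $R$ or pairs positively with $h$. Choose $H\in S\cap R^\perp$ on a ray close to that of $h$, and put $L=L_0+tH$ with $t\gg0$. Then $L-N$ is big, $q$-nef and orthogonal to $N$. Thus $L$ is big, with negative part $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $Y\to\hat X$ be a projective resolution which is an isomorphism over the smooth locus. As $\hat X$ is smooth in codimension two and crepant over $X$, the resolution $Y$ is adapted for both $\hat X$ and $X$. Consider the divisors $E_1,\dots,E_k$ from the proof of Theorem \ref{thm:A}. They have nonzero square, so they are not exceptional over $\hat X$, and they form an exceptional family there. The signature of $q$ and Theorem \ref{thm:size} give $k\le k(X)$.

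Let $k_j$ be the sizes of the connected components of the diagram, and $d_j$ their determinants. Then $d_j\le k_j+1\le k(X)+1$ and $\sum(d_j-1)\le k(X)$. With Theorem \ref{thm:A} this gives a) and b) for $N$, and hence for $P=D-N$.

A projective manifold of $K3^{[n]}$-type has $k(X)=\rho-1$. Sharpness is trivial for $\rho=1$. Otherwise apply Proposition \ref{prop:sharp}, first with the single integer $r_1=\rho$, and then with prime powers whose product is $g(\rho-1)$.
\end{proof}

\section{Applications to effective birationality}

We begin with nef and big divisors, where the bounds are due to Angehrn, Siu and Koll\'ar, and to Han. Han's result \cite[Theorem 1.3]{Han} reads as follows. If $Z$ is a normal projective variety of dimension $d$ with $K_Z$ Cartier, nef and big, then $|jK_Z|$ is birational for all
$$
j\ge1+\bigl\lceil C_0d+3\sqrt{2\mathrm e d}\,\bigr\rceil,\qquad C_0=1.77629\ldots
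$$
For $d=2n$ this holds for $j\ge4n+56$, because $6\sqrt{\mathrm en}\le0.447n+55$.

We shall twice use the following remark on a projective irreducible symplectic manifold. Let $F$ be an effective, integral, $q$-nef divisor, and let $E$ be a prime divisor with $q(F,E)>0$. Then
\begin{equation}\label{eq:2F}
\lambda F+E\ \text{ is $q$-nef and big for all }\lambda\ge2.
\end{equation}
Indeed $2q(F,E)+q(E)\ge0$ by Proposition \ref{prop:int}, so $\lambda F+E$ is $q$-nef. Its square is at least $\lambda q(F,E)>0$, so it lies in the positive cone and is big.

\begin{lemma}\label{lem:nef}
Let $M$ be a nef and big Cartier divisor on a terminal model $X$ of dimension $2n$. Then $|jM|$ is birational for all $j\ge b$, where $b=(n+1)(2n+1)$. If $X$ is smooth, one can also take $b=4n+56$.
\end{lemma}

\begin{proof}
Let $B$ be a nef and big Cartier divisor. By \cite[Theorem 5.9]{Ko}, $|K_X+B|$ separates two points if $B^{\dim W}\cdot W>c^{\dim W}$ for all positive dimensional subvarieties $W$ through either of them, where $c=\sum_{i=1}^{2n}i\,2^{1/i}$. Here $c\le\sum_{i=1}^{2n}(i+1)=n(2n+3)$. Through a general point we have $M^{\dim W}\cdot W\ge1$, and the first assertion follows.

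Let $X$ be smooth. We first recall why $|2M|$ has no fixed component, a result of Agostini and H\"oring \cite{AH} which builds on work of Rie\ss\ \cite{Ri}. By Jiang \cite{Ji}, $\chi(D)$ is a polynomial in $q(D)$ with positive coefficients, and its constant term is $n+1$. If $D$ is integral, big and $q$-nef, then $h^0(D)=\chi(D)$, by Lemma \ref{lem:model}, Theorem \ref{thm:LMP} (1) and Kawamata-Viehweg vanishing. Suppose moreover that $2M\sim D+B$ with $B\ge0$ and $h^0(D)=h^0(2M)$. Then
$$
0=q(2M)-q(D)=q(2M,B)+q(D,B).
$$
Both terms vanish, so $q(B)=q(M,B)=0$, and therefore $B=0$.

Write $|iM|=|F_i|+B_i$ for the mobile and fixed parts, $i=1,2$. The $F_i$ are $q$-nef and nonzero. Moreover $B_2\le2B_1$ and $F_2\sim2F_1+(2B_1-B_2)$. If $q(F_2)>0$, then $B_2=0$ by the previous paragraph. Suppose that $q(F_2)=0$. Then $F_2$ is orthogonal to $F_1$ and to all components of $2B_1-B_2$. By the signature of $q$, we have $F_2\equiv\lambda F_1$, and $\lambda\ge2$. As $q(F_1,B_1)=q(F_1,M)>0$, some component $E$ of $B_1$ has $q(F_1,E)>0$. It does not occur in $2B_1-B_2$, so $B_2\ge2E$. By \eqref{eq:2F}, the divisors $D=F_2+E$ and $B=B_2-E\ne0$ contradict the previous paragraph.

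A general member of $|2M|$ is thus reduced. The double cover $Z\to X$ branched along it is normal, and $K_Z$ is the pull-back of $M$. If $t$ is the tautological section, then
$$
H^0(Z,jK_Z)=H^0(X,jM)\oplus t\,H^0(X,(j-1)M).
$$
Fix $0\ne s\in H^0(X,M)$ and $j\ge4n+56$. Let $K\subset\C(X)$ be the field generated by $s^{-j}H^0(X,jM)$. It contains $s^{1-j}H^0(X,(j-1)M)$ and $t^2/s^2$. By Han's theorem $\C(Z)=K(t/s)$, which has degree at most $2$ over $K$. Hence $K=\C(X)$.
\end{proof}

On a singular variety, clearing denominators only produces a Weil divisor. To get a Cartier divisor we average over a cyclic subgroup of the Weyl group.

\begin{lemma}\label{lem:index}
Let $L=P+N$ be the decomposition of a big Cartier divisor on a terminal model $X$. There are a positive integer $a\le g(k(X))$ and a terminal model $X'$ birational to $X$ on which $aP$ is numerically equivalent to a nef and big Cartier divisor.
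\end{lemma}

\begin{proof}
The diagram of $N$ has at most $k(X)$ vertices. For each connected component, with $k_j$ vertices, choose an element $w_j$ of its Weyl group as in Lemma \ref{lem:cartan} (1), of order $r_j\le k_j+1$. The product $w$ of the $w_j$ has order $a=\lcm(r_j)\le g(k(X))$. It fixes $P$, and it has no nonzero fixed vector in the span of the components of $N$. Hence
$$
aP=L+w(L)+\dots+w^{a-1}(L)\quad\text{in }H^2(X,\Q).
$$
This class is integral by Theorem \ref{thm:LMP} (2). The divisor $P$ is big by item 4) of Theorem \ref{thm:A}, so it is nef on some model $X'$, by Lemma \ref{lem:model}. The class $aP$ is still integral there, by Theorem \ref{thm:LMP} (1). It maps to zero in $H^2(X',\cO_{X'})$, so it is the class of a line bundle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
a) and b). Pull $L$ back to $\hat X$ and pass to the model $X'$ of Lemma \ref{lem:index}. This does not change the sections of $mL$, and $X'$ is smooth if $X$ is. On $X'$ we have $L=P+N$ and $aP\equiv M$, with $M$ Cartier, nef and big. Let $b$ be as in Lemma \ref{lem:nef}, and let $m\ge a(b+2n+1)$.

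On a log resolution $\mu:W\to X'$ of $(X',P)$ consider the divisors
$$
D_j=K_W+\lceil m\mu^*P\rceil-j\mu^*M.
$$
For $j<m/a$, Kawamata-Viehweg vanishing gives $h^0(D_j)=\chi(D_j)$. The right side is a polynomial of degree $2n$ in $j$. So $h^0(D_j)\ne0$ for some $j$ with $b\le j\le b+2n$. Since $K_{X'}\sim0$ and $\lceil mP\rceil\le mL$, pushing forward gives $|mL-jM|\ne\emptyset$. As $|jM|$ is birational, so is $|mL|$. The two values of $b$ give $b+2n+1=(n+2)(2n+1)$ and $b+2n+1=6n+57$.

c) Let $D\in|L|$, with decomposition $D=P+N$. By Proposition \ref{prop:dec} we have $N\le D$. So $P$ is effective and supported on $D$, and $q(P)>0$.

There is an integral $q$-nef divisor $F\ne0$ with $0\le F\le6D$. If some component of $D$ has nonnegative square, take that component. Otherwise the components have a generalized Cartan matrix. Since $q(P)>0$, one of its blocks is not of finite type, and Lemma \ref{lem:cartan} (2) provides $F$.

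If $q(F)>0$, put $M=F$. If $q(F)=0$, then $F$ is orthogonal to its own components, while $q(F,P)>0$ by the signature of $q$. So $q(F,E)>0$ for a component $E$ of $D$ which is not in $F$, and we put $M=2F+E$. In both cases $M$ is big and $q$-nef, using \eqref{eq:2F} in the second, and $M\le12D$. By Lemmas \ref{lem:model} and \ref{lem:nef}, the system $|(4n+56)M|$ is birational. Hence so is $|mD|$ for all $m\ge12(4n+56)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
If $n\le9$, then $k(X)\le35$. If $n\ge10$, then $b_2(X)\le23$ by \cite[Theorem 1.1]{FWZ}, so $\rho(X)\le21$ and $k(X)\le20$. Apply Theorems \ref{thm:B} and \ref{thm:C} b).
\end{proof}

Finally, we show that the birationality threshold has to grow with the dimension.

\begin{prop}\label{prop:lower}
Let $S$ be a $K3$ surface with an ample divisor $H$ of square $2$, and let $n\ge2$. There is a big line bundle $L$ on $S^{[n]}$ such that $H^0(S^{[n]},mL)=0$ for every odd $m>0$ with $m^2+2<n$.
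\end{prop}

\begin{proof}
Let $H_n$ be the nef and big line bundle induced by $H$. Let $\delta=-\det\cO_S^{[n]}$, so that $2\delta$ is the class of the Hilbert-Chow divisor. Then $L=H_n+\delta$ is big. On the complement of the diagonals in $S^n$, the bundle $\delta$ pulls back to the trivial bundle with the sign linearization. For odd $m$, sections of $mL$ therefore pull back to alternating sections of $(mH)^{\boxtimes n}$. These extend over the diagonals, which have codimension $2$. So $H^0(S^{[n]},mL)$ embeds in $\bigwedge^nH^0(S,mH)$, and $h^0(S,mH)=m^2+2$.
\end{proof}

\end{document}
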